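# A linear-time approximation scheme for monotone moldable job scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grage, Jansen and Ohnesorge gave a near-linear-time $(3/2+\varepsilon)$-approximation for scheduling $n$ monotone moldable jobs on $m$ machines. We improve both the ratio and the running time. For every fixed $\varepsilon>0$, we compute a $(1+\varepsilon)$-approximation deterministically in $O(n)$ time, with no dependence on $m$.

## 1. Problem and results

Job $j$ takes time $t(j,k)>0$ on $k\in\{1,\dots,m\}$ machines. Its *work* is $k\,t(j,k)$. Jobs are *monotone*, meaning that time is non-increasing and work is non-decreasing in $k$:

$$t(j,k')\le t(j,k)\le \frac{k'}{k}\,t(j,k')\qquad(k\le k').\tag{1}$$

The source paper [1] uses both inequalities.

A schedule gives each job a number of machines and a start time. Jobs occupy half-open time intervals, and at most $m$ machines may be in use at any time. As in [1], the machines of a job need not be contiguous. OPT is the minimum makespan. An evaluation of $t$ and an arithmetic operation each cost $O(1)$. Logarithms are binary.

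### Previous results

The entries not discussed in [1] are quoted from memory, as I could not search the literature.

| Reference | Ratio | Time |
|---|---|---|
| Mounié, Rapine, Trystram [2] | $3/2+\varepsilon$ | $O(nm\log\frac1\varepsilon)$ |
| Jansen, Land [3] | $3/2+\varepsilon$ | $n\cdot\mathrm{poly}(\frac1\varepsilon,\log m)$ |
| Wu, Zhang, Chen [4] | $3/2$ | $O(nm\log(nm))$ |
| Source [1], $m\le16n$ | $3/2+\varepsilon$ | $O(n\log^2\frac{1+\log\varepsilon m}{\varepsilon}+\frac n\varepsilon\log\frac1\varepsilon\log\varepsilon m)$ |
| Source [1], $m>8n/\varepsilon$ | $1+\varepsilon$ | $O(n\log^2\frac{1+\log\varepsilon m}{\varepsilon})$ |
| Jansen, Ohnesorge (2026) [5] | $\approx1.4593+\varepsilon$ | $O(nm\log\frac1\varepsilon)$ |
| Jansen, Thöle [6], with [3] | $1+\varepsilon$ | polynomial, of degree growing with $1/\varepsilon$ |
| Jansen, Porkolab [7] | $1+\varepsilon$ | $O(n)$ if both $m$ and $\varepsilon$ are constant |

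I know of no earlier *efficient* approximation scheme (EPTAS) for general $m$, that is, one whose polynomial degree is independent of $\varepsilon$. As I recall, its existence is posed as an open problem in [3].

### New results

**Theorem 1.** For all $n,m$ and $\varepsilon\in(0,1/2]$, a schedule of makespan at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in time
$$O\!\left(n\,\varepsilon^{-2}\log^2(1/\varepsilon)\right)+2^{O(\varepsilon^{-4}\log^3(1/\varepsilon))}.$$

**Theorem 2.** If $\varepsilon\in(0,1]$ and $m\ge(1+1/\varepsilon)n$, time $O(n\log(2/\varepsilon))$ suffices.

For example, Theorem 1 gives ratio $1.01$ in $O(n)$ time for every $m$. This beats the main theorem of [1], and the later result [5], in both ratio and asymptotic time. It also improves the known approximation scheme to an EPTAS. Theorem 2 improves the many-machines theorem of [1] in both range and time.

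Linear time in $n$ is optimal. Moreover, the case $t(j,k)=p_j$ is $P\|C_{\max}$. Under the Exponential Time Hypothesis, that problem has no scheme with time $2^{O((1/\varepsilon)^{1-\delta})}+n^{O(1)}$ for any $\delta>0$ [8]. So an additive term exponential in a power of $1/\varepsilon$ is necessary under this hypothesis.

The constants in Theorem 1 are very large, and I claim no practical speed-up from it. It also does not address the contiguous variant, which [5] covers.

### Outline and credit

We round jobs to rectangles (§3) and reduce to polylogarithmically many job types in linear time (§4). A dynamic program on the type multiplicities chooses the rectangles (§5), which we then turn into a schedule (§6).

Compressing wide jobs, and starting all jobs together when $m$ is large, are ideas from [3]. Geometrically spaced machine counts are from [1]. Containers and the removal of a light band of sizes are standard, as in [6, 7]. The bundling in Lemma 8 adapts the classical binary splitting for bounded knapsack. The walk in Lemma 5 resembles the "frugal streaming" median estimator of Ma, Muthukrishnan and Sandler.

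We use one non-elementary result.

**Fact (Frederickson and Johnson [9]).** Given constant-time access to $n$ sorted lists, their $K$-th largest entry can be found deterministically in time $O(n\log(2+K/n))$.

## 2. Many machines, and an estimate of OPT

**Proof of Theorem 2.** Let
$$v=\left\lfloor\frac{\varepsilon m}{(1+\varepsilon)n}\right\rfloor\ge1,\qquad P=\lfloor m/v\rfloor .$$
Then $n\le P\le4n/\varepsilon$. Consider the $n$ sorted lists $(t(j,va))_{a=1}^{P}$. Let $D$ be their $(P-n+1)$-th largest entry, and put
$$a_j=1+|\{a:t(j,va)>D\}|.$$
Then $\sum_j a_j\le P$ and $t(j,va_j)\le D$. Starting every job $j$ at time 0 on $va_j$ machines is therefore feasible and has makespan at most $D$.

The Fact finds $D$ in time $O(n\log(2/\varepsilon))$. Doubling searches find all $a_j$ in time $O(\sum_j\log(2a_j))$, which is $O(n\log(2/\varepsilon))$ by concavity.

It remains to show $D\le D':=(1+\varepsilon)\mathrm{OPT}$. Let job $j$ have $k_j^*$ machines and work $w_j$ in an optimal schedule, and set $a_j'=\lceil w_j/(vD')\rceil$. Then
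$$v\sum_ja'_j\le \frac m{1+\varepsilon}+nv\le m,$$
so $\sum_j a'_j\le P$. If $va_j'\ge k^*_j$, then $t(j,va'_j)\le\mathrm{OPT}$. Otherwise (1) gives $t(j,va_j')\le w_j/(va_j')\le D'$. Hence at most $\sum_j(a_j'-1)\le P-n$ list entries exceed $D'$, and so $D\le D'$. ∎

**Lemma 3.** For any $m$, a number $E$ with $\mathrm{OPT}\le E\le5\,\mathrm{OPT}$ can be computed in $O(n)$ time.

*Proof.* Let $A=\frac1m\sum_jt(j,1)\le\mathrm{OPT}$. Fewer than $m/2$ jobs have $t(j,1)>2A$. Theorem 2 with $\varepsilon=1$ schedules these jobs with makespan $D\le2\,\mathrm{OPT}$, where $D=0$ if there are none. List scheduling the other jobs on one machine each would take time at most $A+2A$. Return $E=D+3A$. ∎

## 3. Rounding

We now prove Theorem 1. Let $b$ be the least power of two with $b\ge128/\varepsilon$, and define
$$\beta=1/b,\qquad Z=b^{3b+3},\qquad \sigma=Z/b^2,\qquad \Lambda=b\log(4n).$$
By Theorem 2 we may assume $m<bn$. By Lemma 3 we may rescale time so that
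$$Z\le\mathrm{OPT}\le5Z.$$

**Chains.** Greedily concatenate the jobs with $t(j,1)\le b$ into single-machine chains of length in $(b,2b]$. One remainder of length at most $b$ is set aside until §6. Each chain becomes a monotone job whose time is its length, for every $k$. Now every job has $t(j,1)>b$. The symbols $n$ and OPT still refer to the original instance.

**Widths and heights.** Let
$$F=\{1,\dots,b-1\}\cup\{a2^e: a,e\in\mathbb Z,\ b\le a<2b,\ e\ge0\}.$$
Consecutive elements $f<f'$ of $F$ satisfy $f'\le2f$. If $f\ge b$, they satisfy $f'\le(1+\beta)f$. For $h=a2^e$ as above, put $u(h)=2^e$. Then $u(h)$ divides $h$, and
$$h/(2b)<u(h)\le h/b.$$
In particular:

$$\text{if $p$ is a power of two, $h\in F$ and $h\ge bp$, then $p$ divides $u(h)$.}\tag{2}$$

Let $\mathcal W=F\cap[1,m]$, $\mathcal H=F\cap[b,6Z]$ and $H=|\mathcal H|$. Then
$$|\mathcal W|+1\le\Lambda,\qquad 3b^2\log b\le H\le4b^2\log b.$$

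A *rectangle* is a pair $(k,h)\in\mathcal W\times\mathcal H$, with width $k$, height $h$ and area $kh$. It *fits* job $j$ if $t(j,k)\le h$. A start time for it is *aligned* if it is a multiple of $u(h)$. The *load* at a given time is the total width of the rectangles running then.

A *horizon* is a multiple $T$ of $\sigma$ in $[Z,6Z]$. A **$T$-plan** consists of:

- a fitting rectangle for each job, with total area at most $mT$;
- aligned start times for the rectangles of height greater than $2b$, such that these run within $[0,T)$ with load at most $m$.

Rectangles of height at most $2b$ are called *fluid*. They get no start time and count only towards the area.

**Lemma 4.** There is a $T^*$-plan for some horizon $T^*\le(1+4\beta)\mathrm{OPT}$.

*Proof.* Fix an optimal schedule. Give each chain width $k_j=1$. For any other job $j$, let $[s_j,s_j+p_j)$ be its interval in that schedule, and round its machine count down to $k_j\in\mathcal W$. By (1), $t(j,k_j)\le(1+\beta)p_j$.

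If now $t(j,k_j)\le b$, decrease $k_j$ to the largest $k\in\mathcal W$ with $t(j,k)>b$. The successor of this $k$ in $\mathcal W$ is at most $2k$ and gives time at most $b$. Hence $t(j,k)\le2b$.

For every job, round $t(j,k_j)>b$ up to $h_j\in F$. This loses a factor of at most $1+\beta$, and $h_j\le(1+\beta)^2\,5Z\le6Z$. Decreasing widths did not increase work, so the total area is at most $(1+\beta)m\,\mathrm{OPT}$.

If $h_j>2b$, then $j$ is not a chain and its width was not decreased a second time. Thus $h_j\le(1+\beta)^2p_j$. With $\lambda=(1+\beta)^3$, the interval $[\lambda s_j,\lambda(s_j+p_j))$ has length at least $(1+\beta)h_j\ge h_j+u(h_j)$. It therefore contains an aligned interval of length $h_j$, in which we place the rectangle. The load is at most $m$, because each rectangle lies inside its job's interval in the stretched optimal schedule.

Let $T^*$ be $\lambda\,\mathrm{OPT}$ rounded up to a multiple of $\sigma$. Then
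$$Z\le T^*\le(\lambda+\beta^2)\mathrm{OPT}\le(1+4\beta)\mathrm{OPT}\le6Z.\qquad∎$$

## 4. Reducing to few job types in linear time

The *profile* of job $j$ is the function
$$g_j(h)=\min\{k\in\mathcal W:t(j,k)\le h\}\qquad(h\in\mathcal H),$$
where $\min\emptyset=\infty$. A rectangle $(k,h)$ fits $j$ exactly when $g_j(h)\le k$, and one evaluation of $t$ tests this.

Computing all profiles by binary search would cost a factor $\log\log m$. We avoid this by computing only the parts that are needed. The first tool is selection among values that we never determine individually.

**Lemma 5.** Let $x_1,\dots,x_N\in\{1,\dots,U\}$, with $U\ge2$, be accessible through unit-cost queries "is $x_j\le p$?". For any $R\le N$, the indices of $R$ smallest values can be found deterministically in time $O(N+U\log U)$.

*Proof.* If $N\le2U$, find all values by binary search and sort them.

Otherwise start a pointer at $p=0$ and process each value once. If $x_j\le p$, decrease $p$ by one. If not, increase it by one. The pointer stays in $\{0,\dots,U\}$.

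An upward crossing of the edge $\{\ell-1,\ell\}$ certifies $x_j\ge\ell$. A downward crossing certifies $x_j\le\ell$. The crossings of an edge alternate in direction, so all but at most one of them can be matched in up/down pairs. This gives at least $(N-U)/2\ge N/4$ disjoint pairs $(j,j')$, each with a known label $\ell$ such that $x_{j'}\le\ell\le x_j$.

Find a median label $\pi$ by counting sort. At least $N/8$ values are at least $\pi$, and at least $N/8$ are at most $\pi$. With two queries per value, split the values into those below, equal to and above $\pi$. We need to recurse only into the first or the last part, and each has size at most $7N/8$. This step costs $O(N+U)=O(N)$, and the bound follows. ∎

**Lemma 6.** In time $O(nH\log b)+\Lambda^{O(H)}$ we can compute functions $\hat g_j$ with $\hat g_j(h)\in\{g_j(h),\infty\}$ that have the following property. If a $T$-plan exists, then one exists in which each job's rectangle $(k,h)$ is *certified*, meaning $\hat g_j(h)\le k$.

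*Proof.* Initially all jobs are active. For $i=b^4,b^4+1,\dots$, perform the following round.

1. For each active job, use binary search to compute its profile truncated at $2^i$, in which values above $2^i$ are replaced by $\infty$. Store this as $\hat g_j$. If $2^i\ge m$, stop.
2. Use radix sort to group the active jobs into classes with equal $\hat g_j$.
3. Let $R_i=\lfloor6nZ/2^i\rfloor$. For each class and each $h\in\mathcal H$, use Lemma 5 to mark $R_i$ jobs of the class with smallest *untruncated* value $g_j(h)$. If the class has fewer than $R_i$ jobs, mark them all.
4. Make all unmarked jobs inactive. Their functions $\hat g_j$ are now final.

*Correctness.* Take a $T$-plan. Its rectangles have total width at most $mT/b\le6nZ$, so at most $R_i$ of them are wider than $2^i$. We keep the rectangles and their start times, and permute the jobs among them round by round.

Suppose that in round $i$ an active unmarked job $j$ holds a rectangle $(k,h)$ with $k>2^i$. Its class contains $R_i$ marked jobs $j'$ with $g_{j'}(h)\le g_j(h)\le k$. Since $j$ holds one of the at most $R_i$ rectangles wider than $2^i$, some such $j'$ holds a rectangle $(k',h')$ with $k'\le2^i$. The two jobs have the same truncated profile, so $g_j(h')=g_{j'}(h')\le k'$. They can therefore swap rectangles.

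Each swap reduces the number of active unmarked jobs with width above $2^i$. Eventually every job that becomes inactive in this round holds a fitting rectangle of width at most $2^i$, which is certified. Later rounds do not touch these jobs. In the last round truncation has no effect, so the remaining rectangles are certified too.

*Time.* Round $i$ has at most $(b(i+1))^H$ classes. It therefore marks at most
$$n\,2^{-i}\cdot6ZH\,(b(i+1))^H$$
jobs. Since $i\ge b^4\ge2^{28}$, we have $H\le\sqrt i\log i$, and
$$\log\!\big(6ZH(b(i+1))^H\big)\le2H+2H\log i\le4\sqrt i\log^2i\le i/2.$$
So at most $n2^{-i/2}$ jobs remain active after round $i$.

Round $i$ costs $O(H\log i)$ per active job. This gives $O(nH\log b)$ for the first round and $O(nH)$ for all later rounds together. There are at most $\Lambda$ rounds, each with at most $\Lambda^H$ classes. The additive overheads of radix sort and Lemma 5 thus total $\Lambda^{O(H)}$. ∎

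Call $\hat g_j$ the *type* of job $j$. There are at most $\Lambda^H$ types. One more radix sort groups the jobs by type. The next section uses only the types and their multiplicities.

## 5. Choosing the rectangles

Let $q$ be the largest power of two not exceeding $\max\{1,m/(b^4H)\}$, and let $Q=b^2q$. Then
$$m/q<2b^4H,\qquad\text{and}\qquad Q\le m/(b^2H)\ \text{ if }q>1.\tag{3}$$

We classify the non-fluid rectangles $(k,h)$ as follows.

- A rectangle is **tall** if $h>Z/b$. A tall rectangle is *narrow* if $k\le b$, and *wide* otherwise.
- A rectangle is **short** if $2b<h\le Z/b$. A short rectangle is *thin* if $q>1$ and $k<bq$, and *regular* otherwise.

Divide $[0,T)$ into at most $6b^2$ *slots* of length $\sigma$. By (2), an aligned tall rectangle occupies whole slots. Also by (2), every regular width is a multiple of $q$.

### 5.1 Containers

Short rectangles will be placed in containers. There is a *box* shape for each regular rectangle $(k,h)$. If $q>1$, there is also a *bag* shape of width $Q$ for each short height $h$. By (3), there are $O(b\log b)$ regular widths, and hence $O(Hb\log b)$ shapes.

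Let $c=(c_r)$ give each slot $r$ a multiple of $q$ in $[0,m]$. A *layout* for $(T,c)$ is an aligned placement of containers within $[0,T)$ whose load is at most $c_r$ throughout each slot $r$. Its *count vector* $\nu$ records the number $\nu_{k,h}$ of boxes of shape $(k,h)$ and the number $\nu_h$ of bags of height $h$.

**Lemma 7.** For given $(T,c)$, all count vectors of layouts, with one layout for each, can be listed in time $b^{O(H^2)}$.

*Proof.* A layout has at most $(m/q)T=Z^{O(1)}$ containers. So the number of candidate count vectors is
$$Z^{O(Hb\log b)}=b^{O(H^2)}.\tag{4}$$

Run a dynamic program over the times $x=0,\dots,T$. A state records the count vector of the containers started before $x$. For each $y>x$, it also records the total width of those containers that end at $y$.

By alignment, each height permits at most $2b$ such end times $y$. Each total width is one of at most $m/q+1=b^{O(1)}$ values. Thus there are $b^{O(H^2)}\cdot b^{O(bH)}=b^{O(H^2)}$ states for each $x$.

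A transition chooses how many containers of each shape start at $x$. It checks that they are aligned, that they end by $T$, and that the load on $[x,x+1)$ is allowed. These checks depend only on the state and the choice. By (4) there are $b^{O(H^2)}$ choices, and there are at most $6Z$ steps. Back-pointers give the layouts. ∎

### 5.2 The assignment problem

A **guess** consists of:

- a horizon $T$ and a vector $c$;
- the count vector $\nu$ of a layout for $(T,c)$;
- a number $B_r\in\mathcal W\cup\{0\}$ for each slot $r$, with $B_r+c_r\le m$.

By Lemma 7, all guesses can be listed in time $\Lambda^{O(H^2)}$.

An *option* for a job is a certified rectangle. If the rectangle is tall, the option also specifies an aligned placement within $[0,T)$. The options depend only on the job's type, and each type has at most $\omega:=6b^2H|\mathcal W|=\Lambda^{O(1)}$ of them.

We seek one option per job, subject to the following constraints.

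- **(C1)** In each slot $r$, the narrow tall load is at most $m-c_r-B_r$.
- **(C2)** Each regular rectangle $(k,h)$ is chosen at most $\nu_{k,h}$ times.
- **(C3)** In each slot $r$, the wide tall load is at most $(1+\beta)B_r$.
- **(C4)** If $q>1$, then for each short height $h$, the thin rectangles of height $h$ have total width at most $Q(\nu_h+T/u(h))$.
- **(C5)** The total area of all chosen rectangles is at most $mT$.

A *near-solution* satisfies (C1) and (C2) exactly, and satisfies (C3)–(C5) with the right-hand sides multiplied by $1+\beta$.

**Lemma 8.** For a given guess, in time $\Lambda^{O(H^2)}$ we can either find a near-solution or correctly report that (C1)–(C5) has no solution. The near-solution is given as the number of jobs of each type that take each option.

*Proof.* **Bundling.** Split the $N$ jobs of a type into bundles as follows. If $N\le\omega$, use $N$ singletons. Otherwise choose $s\in\{\omega,\omega+1\}$ with $s\equiv N\pmod2$. Use $s$ singletons, together with the bundles for $(N-s)/2$ jobs with their sizes doubled.

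We claim that every distribution $N=x_1+\dots+x_\omega$ of the jobs over the options can be realized by assigning whole bundles. This is clear for $N\le\omega$. Otherwise remove one unit from each odd $x_o$. The number of units removed is at most $s$ and has the same parity as $s$. Continue by removing two units at a time from any positive entry until $s$ units have been removed. The singletons cover these units. All remaining entries are even, so we halve them and apply induction.

Over all types there are $G\le\Lambda^H(\omega+1)\log(2n)=\Lambda^{O(H)}$ bundles. Every bundle size is a power of two. We process the bundles in non-decreasing order of size by dynamic programming. The state is the vector of residual capacities, which must stay non-negative. We bound the number of states for each group of constraints.

**Constraints (C3)–(C5).** Let $C$ be the capacity of one such constraint. If $C=0$, forbid all options that contribute to it. Otherwise replace each bundle's contribution $y$ by $\lfloor ybG/C\rfloor$, and replace the capacity by $bG$.

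Every solution stays feasible. Conversely, an assignment satisfying the rounded constraint has true total at most $(bG+G)\,C/(bG)=(1+\beta)C$. The residual capacity takes at most $bG+1$ values.

**Constraints (C1).** Before processing a bundle of size $2^e$, round each residual capacity down to a multiple of $2^e$. All remaining contributions are multiples of $2^e$, so this does not change which completions are feasible.

Each earlier bundle used at most $b2^e$ of the capacity, and each rounding lost less than $2^e$. The residual is therefore a multiple of $2^e$ lying at most $(b+1)G\,2^e$ below the initial capacity. It takes at most $(b+1)G+1$ values.

**Constraints (C2).** We track these exactly. By (4), their residuals take $b^{O(H^2)}$ values jointly.

There are $O(b^2+H)=O(H)$ constraints other than (C2). So each of the $G$ steps has at most $(bG)^{O(H)}\,b^{O(H^2)}=\Lambda^{O(H^2)}$ states, each with at most $\omega$ transitions. ∎

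**Lemma 9.** For some guess with horizon $T=T^*$, the system (C1)–(C5) has a solution.

*Proof.* By Lemmas 4 and 6 there is a $T^*$-plan with certified rectangles. It gives each job an option and satisfies (C5).

Turn each regular rectangle into a box in the same position. For each short height $h$ and each aligned start time, let $y$ be the total width of the thin rectangles with that height and start. Replace them by $\lfloor y/Q\rfloor$ bags in the same position. These replacements do not increase the load.

Let $\nu$ count the resulting containers. Then (C2) holds. So does (C4), because height $h$ has at most $T/u(h)$ aligned start times.

Let $c_r$ be the maximum container load in slot $r$, which is a multiple of $q$. Let $x_r$ and $y_r$ be the narrow and wide tall loads in that slot. Both are constant on the slot, so $x_r+y_r+c_r\le m$. Round $y_r$ down to $B_r\in\mathcal W\cup\{0\}$. Then $B_r\le y_r\le(1+\beta)B_r$, which gives (C1) and (C3). ∎

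The algorithm applies Lemma 8 to every guess and keeps a near-solution with the smallest horizon $T$. This takes time $\Lambda^{O(H^2)}$ in total, and
$$T\le T^*\le(1+4\beta)\mathrm{OPT}.\tag{5}$$

## 6. Building the schedule

**Lemma 10.** A near-solution with horizon $T$ can be turned into a schedule of makespan at most $(1+4\beta)(1+20\beta)T$ in time $O(n)+\Lambda^{O(H)}$.

*Proof.* Hand out the chosen options to the jobs of each type. We will place all rectangles with load at most $m$, changing some of their dimensions along the way. Every job's true time will be at most $1+4\beta$ times the height of its rectangle.

**Step 1: tall rectangles.** Place these at their chosen times. Reduce each wide width $k>b$ to
$$k'=\lfloor k/(1+\beta)^2\rfloor\ge(1-2\beta)k-1\ge(1-3\beta)k,$$
keeping the height $h$. By (1), $t(j,k')\le h/(1-3\beta)\le(1+4\beta)h$.

The wide load in slot $r$ was at most $(1+\beta)^2B_r$, so it is now at most $B_r$. By (C1), at least $c_r$ machines remain free in that slot. Place the guessed layout on them.

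**Step 2: short rectangles.** By (C2), each regular rectangle gets its own box.

Suppose $q>1$. For each height $h$, put the thin rectangles side by side into the bags of height $h$, moving to the next bag when the next rectangle does not fit. Put any that are left into an *overflow* set.

Thin widths are below $\beta Q$. So if height $h$ has overflow, each of its bags is filled to width at least $(1-\beta)Q$. By the relaxed (C4), the overflow of height $h$ has total width at most
$$2\beta Q\nu_h+(1+\beta)QT/u(h).$$
The bags belong to a layout, so $\sum_hhQ\nu_h\le mT$. Using $h/u(h)<2b$ and (3), the overflow has total area at most
$$2\beta mT+(1+\beta)\,2bHQT\le5\beta mT.$$

All non-fluid rectangles outside the overflow are now placed and aligned. We no longer need the containers.

**Step 3: creating a gap in the heights.** Let $\theta_i=b^{3i+2}$ for $0\le i\le b$. Thus $\theta_0\ge2b$ and $\theta_b=Z/b$. The placed rectangles have total area at most $mT$. Hence for some $i<b$, those with height in $(\theta_i,\theta_{i+1}]$ have total area at most $\beta mT$. Move them to the overflow, and write $\theta=\theta_i$.

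The placed rectangles of height above $b^3\theta$ stay fixed. By (2), their start and end times are multiples of $b^2\theta$. Their load is therefore constant on each *cell* $[\ell b^2\theta,(\ell+1)b^2\theta)$, for $\ell=0,1,2,\dots$

Remove the placed rectangles of height at most $\theta$. Call these, together with the fluid rectangles, *fillers*.

Let $k_0=\lceil\beta m\rceil$. Replace each filler $(k,h)$ with $k>k_0$ by $(k_0,\lceil kh/k_0\rceil)$. By (1), this still fits its job. Its area grows by at most $k_0\le\beta kh$, since $h\ge b$. Every filler now has width at most $k_0$ and integer height at most $b\theta$. By the relaxed (C5), the fixed rectangles and fillers together have area at most $(1+\beta)^2mT$.

**Step 4: inserting the fillers.** Call an integer time *open* if it is not among the last $b\theta$ integers of its cell. List the fillers in any order and sweep $x=0,1,2,\dots$, continuing past $T$ if necessary. At each open time $x$, start fillers from the front of the list for as long as the next one keeps the load at $x$ at most $m$.

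Each filler ends within the cell in which it starts. Inside a cell the fixed load is constant, so the total load rises only when a filler starts. Hence the load never exceeds $m$.

Let $X$ be the last start time of a filler, if there are any fillers. At each open time $x<X$ the next filler did not fit. So the load on $[x,x+1)$ is at least $m-k_0+1>(1-\beta)m$. At least $(1-\beta)X$ of the integers in $[0,X)$ are open. Comparing areas gives
$$(1-\beta)^2mX\le(1+\beta)^2mT,$$
and so $X\le(1+5\beta)T$. Since $b\theta\le\beta T$, everything placed so far ends by time $(1+6\beta)T$.

**Step 5: appending the overflow.** The overflow has area at most $6\beta mT$, and its heights are at most $Z/b\le\beta T$. First run its rectangles of width above $m/2$ one after another. Then place the others by the sweep of Step 4, with every integer time open.

Until the last overflow rectangle starts, the load exceeds $m/2$. So this part has length at most $12\beta T+\beta T$. Finally append the chain remainder from §3, which has length at most $b\le\beta T$.

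The total length is at most $(1+20\beta)T$. Stretch the time axis by $1+4\beta$. Every job now finishes inside its rectangle, so the schedule is feasible. Expand the chains into their original jobs.

*Time.* Each sweep maintains the current load and an array of load changes indexed by integer time. It costs $O(1)$ per job and per time step. There are $O(Z)$ time steps, $Z^{O(1)}$ containers and $\Lambda^{O(H)}$ type–option pairs. Since $Z\le\Lambda^{H}$, the total time is $O(n)+\Lambda^{O(H)}$. ∎

## 7. Proof of Theorem 1

By (5) and Lemma 10, the approximation ratio is at most
$$(1+4\beta)^2(1+20\beta)\le e^{28\beta}\le1+56\beta\le1+\varepsilon.$$

Adding the costs of §§2–6, the running time is $O(nH\log b)+\Lambda^K$ for some $K=O(H^2)=O(b^4\log^2b)$. For $y\ge1$ we have $\log y\le3K\,y^{1/(2K)}$. Taking $y=4n$ gives
$$\Lambda^K\le2\sqrt n\,(3bK)^K\le n+(3bK)^{2K}=n+2^{O(b^4\log^3b)}.$$
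Since $H=O(b^2\log b)$ and $b=\Theta(1/\varepsilon)$, the total time is
$$O\!\left(n\,\varepsilon^{-2}\log^2(1/\varepsilon)\right)+2^{O(\varepsilon^{-4}\log^3(1/\varepsilon))}.\qquad∎$$
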